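\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}

\title{Empirical Risk Minimization with Dependent and Heavy-Tailed Data: A Sharp Reduction\\ to the Independent Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

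\begin{document}
\maketitle

\begin{abstract}
We study Empirical Risk Minimization (ERM) on $\beta$-mixing data, over an arbitrary convex class that satisfies a small-ball condition. Suppose that the noise has $p$ moments and that $\sum_k k^{b-1}\beta(k)<\infty$. We show that ERM on $N$ observations obeys the error bound for $N/t_b$ independent observations whose noise has $s=p(b+1)/(p+b)$ moments. Here $t_b$ is a mixing time that does not depend on $N$. This holds for all $1<p<\infty$ and $b>0$, with no logarithmic factor, and neither $N/t_b$ nor $s$ can be improved. Under exponential mixing, the comparison also preserves sub-Weibull tails. The proof rests on a symmetrization inequality for $\beta$-mixing sequences that holds for every function class and has no remainder term.
\end{abstract}

\section{Introduction}

Let $Z=(X,Y)$ have law $\pi$, let $\cF\subset L_2(\pi)$ be a convex class of functions of $X$, and let $\ell$ be a convex loss. From observations $Z_i=(X_i,Y_i)$ with marginal $\pi$, ERM estimates the risk minimizer $f^*$ by $\hat f$, where
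\[
f^*\in\argmin_{f\in\cF}\E\,\ell(f(X)-Y),\qquad
\hat f\in\argmin_{f\in\cF}\frac1N\sum_{i=1}^N\ell(f(X_i)-Y_i).
\]
For independent and identically distributed (iid) data, Mendelson \cite{Men15,Men18} bounded $\|\hat f-f^*\|_{L_2}$ by two fixed points. One measures the size of the class, and the other its interaction with the noise. The class need only satisfy a small-ball condition, so heavy tails are allowed.

Roy, Balasubramanian and Erdogdu \cite{RBE21} took up this approach for exponentially $\beta$-mixing data. Their main theorem states the rate $N^{-1/4+\iota}$ for sub-Weibull interactions and $N^{-(1-1/p)/4+\iota}$ for interactions with tail index $p>2$, where $\iota>0$. It also contains a complexity term evaluated at a sample size $N^r$ with $r<1$. They identified the lack of a symmetrization argument as the main obstacle to recovering the iid theory. We supply such an argument.

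\textbf{Our Contributions:} We prove that a multiplier process of a $\beta$-mixing sequence is dominated, in the convex order, by a symmetrized multiplier process of an iid sample (Lemma~\ref{lem:sym}). It follows that Mendelson's two-term bound holds for dependent data, for the squared loss and for locally strongly convex losses (Theorem~\ref{thm:main}). The sample size is divided by a constant, and the number of moments of the noise drops from $p$ to $s$, where
\begin{equation}\label{eq:s}
1-\frac1s=\Big(1-\frac1p\Big)\frac{b}{b+1}.
\end{equation}
This range includes infinite variance and non-summable mixing coefficients. A matching lower bound holds for every sequence of mixing coefficients (Theorem~\ref{thm:lower}). In particular, under exponential mixing every $s<p$ is attainable and $s=p$ is not. For linear regression with polynomial tails, the rate $N^{-(1-1/p)/4+\iota}$ of \cite{RBE21} becomes $\sqrt{d/N}$.

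\textbf{Motivation:} The usual reduction to independent data cuts the sample into blocks of one length $k$, chosen so that $N\beta(k)/k$ is small \cite{Yu94}. This divides the sample size by $\log N$ under geometric mixing, and by a power of $N$ under polynomial mixing. Existing ways of avoiding this loss use additional structure of the class or of the process. A reduction that holds for every class lets one reuse iid multiplier inequalities, such as those of \cite{Men16}.

\textbf{Related Works:} The closest results are those of Ziemann, Tu, Pappas and Matni. In \cite{ZTPM24} they remove the block length from the leading term for the squared loss. They require a weakly sub-Gaussian class, light-tailed noise, and a burn-in that involves the block length and a second chaining functional. In \cite{ZTPM23} they treat linear regression under moment conditions, once $N$ exceeds $d$ times the block length. We need none of these restrictions. On the other hand, their leading constant is a long-run variance, which can be smaller than ours for a particular process. Martingale noise is treated in \cite{ZT22}, and \cite{NWB20} shows that a mixing-time factor is unavoidable for misspecified linear regression on Markov chains. See also \cite{BG21} for the small-ball method in dependent linear regression, and \cite{BN26} for nonstationary data.

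Maximal inequalities for mixing sequences are known in terms of bracketing entropy \cite{DMR95,DM24} and of chaining functionals \cite{Pou24,ABG25}. Symmetrization is available for regenerative Markov chains \cite{BP19}, and with block multipliers and remainder terms \cite{Hil25}. Our proof borrows the recursive removal of gaps from the Cantor-set method of Merlev\`ede, Peligrad and Rio \cite{MPR09,MPR11}, which was applied to matrices in \cite{BMY16}. Those papers use it to bound Laplace transforms. For real-valued sums, the exponent \eqref{eq:s} is familiar from Rio's moment and Fuk--Nagaev inequalities \cite[Chapter 6]{Rio17}, and we use his quantile method.

\section{Assumptions and Preliminaries}

The sequence $(Z_i)_{i\in\mathbb Z}$ is strictly stationary with values in a Polish space. Suprema over function classes are assumed to be attained along countable subclasses. We write
\[
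\xi=f^*(X)-Y,\qquad \cH=\cF-f^*,\qquad \cH_r=\{h\in\cH:\|h\|_{L_2}\le r\}.
\]
That $f^*$ minimizes the risk means that the excess loss $\cL_h=\ell(\xi+h(X))-\ell(\xi)$ is integrable and has nonnegative mean for each $h\in\cH$. The risk itself may be infinite.

\begin{definition}
The coefficient $\beta(k)$ is the total variation distance between the joint law of $(Z_i)_{i\le0}$ and $(Z_i)_{i\ge k}$ and the product of their laws. For $0<u<1$ and $0<b\le\infty$, put
\[
T(u)=\min\{k\ge1:\beta(k)\le u\},\qquad t_b=\|T\|_{L_b(0,1)}.
\]
\end{definition}

For finite $b$ we have $t_b^b=1+\sum_{k\ge1}((k+1)^b-k^b)\beta(k)$. Thus $t_b=1$ for iid data, and $t_b<\infty$ exactly when $\sum_kk^{b-1}\beta(k)<\infty$.

\begin{assumption}\label{as:main}
There are $\tau,\kappa>0$, $Q\in(0,1]$ and $\rho\in(0,\infty]$ such that the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=.3in]
\item \textbf{Small ball.} $\pro(|h(X)|\ge2\tau\|h\|_{L_2})\ge Q$ for all $h\in\cH$.
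\item \textbf{Loss.} The loss is convex, differentiable, and $\kappa$-strongly convex on $[-2\rho,2\rho]$. Moreover $\pro(|\xi|>\rho)\le Q/4$.
\item \textbf{Mixing and tails.} There is a factorization $\ell'(\xi)=\zeta(Z)\chi(Z)$ for which one of the following holds with some $\sigma>0$.
\begin{enumerate}[label=(\roman*)]
\item $\beta(k)\le\exp(-ck^{\eta_1})$ and $\pro(|\zeta|>\sigma x)\le\exp(1-x^{\eta_2})$ for all $k,x$, where $c,\eta_1,\eta_2>0$ and $1/\eta:=1/\eta_1+1/\eta_2>1$. In this case put $n=N$.
\item $t_b<\infty$ and $\|\zeta\|_{L_p}\le\sigma$, where $0<b<\infty$ and $1<p<\infty$. In this case put $n=\lceil N/t_b\rceil$ and $s=p(b+1)/(p+b)$.
\end{enumerate}
\end{enumerate}
\end{assumption}

The squared loss satisfies (b) with $\kappa=2$ and $\rho=\infty$. The Huber loss with threshold $2\rho$ has $\kappa=1$. The default choice in (c) is $\chi=1$, so that (c) concerns the noise $\ell'(\xi)$. The choice $\zeta=1$ imposes no tail condition at all, so every process considered in \cite{RBE21} satisfies (c). The noise may depend on $X$, and the model may be misspecified.

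\textbf{Complexity Measures:} A \emph{multiplier} is a real random variable $V$ jointly distributed with $Z\sim\pi$. We write $(V_i,\tilde Z_i)$ for iid copies of $(V,Z)$ and $\eps_i$ for independent random signs.

\begin{definition}
For a multiplier $V$, let $R_m(V,r)=\sup_{h\in\cH_r}\big|\frac1m\sum_{i\le m}\eps_iV_ih(\tilde X_i)\big|$, and put
\begin{align*}
\omega_m(\gamma)&=\inf\{r>0:\E R_m(1,r)\le\gamma r\},\\
\alpha_m(V,\gamma,\delta)&=\inf\Big\{r>0:\E\Big(\frac{R_m(V,r)}{\gamma r^2}-1\Big)_+\le\delta\Big\}.
\end{align*}
\end{definition}

These are the fixed points of \cite{Men15}, except that $\alpha_m$ uses an integrated tail in place of a tail probability. Both refer to iid samples only. Since $\cH$ is convex and contains $0$, the ratio $R_m(V,r)/r$ is nonincreasing in $r$. Each defining inequality therefore holds for all $r$ above the infimum.

\textbf{Symmetrization for Dependent Data:} Our main tool is the following inequality, proved in Appendix~\ref{app:sym}. It applies to any function $\zeta$ and does not involve the learning problem.

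\begin{lemma}[Symmetrization]\label{lem:sym}
Let $(Z_i)$ and $\zeta$ satisfy (c)-(i) or (c)-(ii), and let $N\ge1$. There is a multiplier $V\ge0$ such that
\begin{equation}\label{eq:sym}
\E\,\Phi\Big(\sup_{g\in\cG}\Big|\frac1N\sum_{i=1}^N\zeta(Z_i)g(Z_i)-\E\zeta g\Big|\Big)
\le\E\,\Phi\Big(\sup_{g\in\cG}\Big|\frac1n\sum_{i=1}^n\eps_iV_ig(\tilde Z_i)\Big|\Big)
\end{equation}
for every class $\cG$ with $\zeta\cG\subset L_1(\pi)$ and every convex nondecreasing $\Phi:\R_+\to\R_+$. Moreover,
\begin{equation}\label{eq:V}
\pro(V>\sigma x)\le Ce^{-x^\eta/C}\ \text{ under (c)-(i)},\qquad
\|V\|_{L_s}\le C\sigma\ \text{ under (c)-(ii)}.
\end{equation}
The constant $C$ depends only on $(c,\eta_1,\eta_2)$ in the first case and only on $(p,b)$ in the second.
\end{lemma}

\section{Main Results}\label{sec:main}

Put $q_0=T(Q/16)$, $\mu=\lfloor N/(4q_0)\rfloor$ and $\gamma=\kappa\tau^2Q/64$. Let
\[
\delta_N=\min_k\Big\{\exp\Big(-\frac{Q^2N}{128k}\Big)+\frac{8\beta(k)}{Q}\Big\},
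\]
where $k$ runs over the positive multiples of $q_0$ up to $N/2$. Under (c)-(i) we have $\delta_N=O(\exp(-c'N^{\eta_1/(1+\eta_1)}))$ for some $c'>0$. Under (c)-(ii) we have $\delta_N=O((\log N/N)^b)$.

\begin{theorem}[Rates of ERM]\label{thm:main}
Let Assumption~\ref{as:main} hold and let $N\ge4q_0$. There is a multiplier $V$ satisfying \eqref{eq:V} such that, for every $\delta>0$, with probability at least $1-\delta-\delta_N$,
\begin{equation}\label{eq:main}
\|\hat f-f^*\|_{L_2}\le\max\big\{\omega_\mu(\tau Q/16),\ \alpha_n(V\chi,\gamma,\delta)\big\},
\end{equation}
provided that the right-hand side is less than $\rho/\tau$.
\end{theorem}

\begin{remark}
For the squared loss the proviso is no restriction. Both $\mu$ and $n$ are proportional to $N$. In \cite{RBE21}, the first term is evaluated at $\mu\asymp N^r$ for the squared loss. For other losses it is evaluated at $\mu=N^{\eta_1/(1+\eta_1)}$ and is accompanied by a Gaussian width, which \eqref{eq:main} does not need.
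\end{remark}

\begin{remark}
The second term in \eqref{eq:main} depends on the class, whereas \cite{RBE21} has a fixed power of $N$ in its place. Some such dependence is necessary. The proof in \cite{RBE21} bounds the interaction for one $f$ at a time, while the argument requires a uniform bound. For an example, take iid data with independent $X\sim N(0,I_d)$ and $Y\sim N(0,1/4)$, where $d=\lceil N^{3/4}\rceil$, and let $\cF=\{\langle\theta,\cdot\rangle:|\theta|\le1\}$. The assumptions of \cite{RBE21} hold with absolute constants, and $\omega_\mu=0$ for $\mu\asymp N^{0.9}$. Yet the least squares error is of order $\sqrt{d/N}\asymp N^{-1/8}$.
\end{remark}

The next result shows that the sample size and the moment exponent in case (c)-(ii) are the best possible in a bound for ERM that holds for all classes.

\begin{theorem}[Optimality]\label{thm:lower}
Let $1<p<\infty$ and $0<b\le\infty$, and define $s$ by \eqref{eq:s}, with $s=p$ if $b=\infty$. Let $\bar\beta(1)\ge\bar\beta(2)\ge\cdots$ be numbers in $[0,1]$ that are eventually zero, and let $\bar t_b$ be the corresponding mixing time. Put $\lambda=N^\vartheta$, where $(\frac12-\frac1s)_+<\vartheta<1-\frac1s$. For each $N$ there is a squared-loss problem with $\beta\le\bar\beta$, $\|\xi\|_{L_p}\le1$, $\tau=1/5$ and $Q=3/4$ that has the following properties.
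\begin{enumerate}[leftmargin=.3in]
\item For large $N$, $\omega_\mu(\tau Q/16)=0$. For every $m\le N$ and every multiplier $V$,
\[
\alpha_m(V,\gamma,\delta)\le\frac{4\|V\|_{L_s}}{\gamma\delta}\,\lambda\,m^{1/s-1}.
\]
\item With probability tending to one as $N\to\infty$,
\[
\|\hat f-f^*\|_{L_2}\ge\frac1{12}\,\lambda\,(N/\bar t_b)^{1/s-1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that \eqref{eq:main} held with $\|V\|_{L_s}\le C\sigma$ and a sample size $m\le N$ in place of $n$. Comparing the two parts gives $m\le C'N/\bar t_b$. A general sequence $\bar\beta$ can be truncated, so if $\bar t_b=\infty$ then no $m$ proportional to $N$ works for all processes with $\beta\le\bar\beta$. Thus $\sum_kk^{b-1}\bar\beta(k)<\infty$ is necessary and sufficient for the comparison with exponent $s$. Taking $b=\infty$ shows that $s=p$ fails even for geometric mixing.
\end{remark}

\section{Illustrative Examples}\label{sec:ex}

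To apply Theorem~\ref{thm:main}, one only has to bound iid processes. We do so in two settings that contain the three examples of \cite{RBE21}. The proofs are in Appendix~\ref{app:ex}.

\subsection{Example 1: Sub-Gaussian Classes with Heavy-Tailed Noise}

Suppose that $\|h\|_{\psi_2}\le A\|h\|_{L_2}$ for all $h\in\cF-\cF$. Let $w(r)=\E\sup_{h\in\cH_r}G_h$, where $G$ is the canonical Gaussian process on $L_2(\pi)$.

\begin{proposition}\label{prop:sg}
In Theorem~\ref{thm:main}, take $\chi=1$. In case (c)-(ii), assume $s>2$ and fix $s'\in(2,s)$. Let $0<\delta\le1/2$, and let $0<r<\rho/\tau$ satisfy
\[
CA\,w(r)\le\tau Qr\sqrt\mu,\qquad CA\sigma\big(w(r)+r\sqrt{\log(2/\delta)}\big)\le\gamma r^2\sqrt n .
\]
Then $\|\hat f-f^*\|_{L_2}\le r$ with probability at least $1-\delta-\delta_N-\delta'$. Here $\delta'=C\exp(-n^{\eta/(2+\eta)}/C)$ under (c)-(i), and $\delta'=Cn^{1-s'/2}$ under (c)-(ii). The constant $C$ depends only on $(c,\eta_1,\eta_2)$ or on $(p,b,s')$.
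\end{proposition}

\begin{remark}
These are the iid fixed-point conditions. The requirement $s>2$ means $p>2$ and $b>p/(p-2)$. Consider the $\ell_1$-ball of radius $R$ with an isotropic sub-Gaussian design, for which $w(r)\le CR\sqrt{\log 2d}$. At fixed confidence the squared error is then at most of order $\sigma R\sqrt{\log(2d)/N}+(R^2\log(2d)+\sigma^2)/N$. This holds for the squared loss with Pareto noise as well as for the Huber loss.
\end{remark}

\subsection{Example 2: Linear Regression with Heavy-Tailed Design and Noise}

Let $X\in\R^d$ satisfy $\E XX^\top=I_d$, and let $\cF$ be any convex set of linear functionals.

\begin{proposition}\label{prop:lin}
Consider the squared loss. Assume (a), and assume (c)-(ii) for $\zeta=\xi\max\{1,|X|/\sqrt d\}$. If $\mu\ge256d/(\tau Q)^2$, then with probability at least $1-\delta-\delta_N$,
\[
\|\hat f-f^*\|_{L_2}\le\frac{C(p,b)\,\sigma\sqrt d}{\tau^2Q\,\delta^{1/s}}\Big(\frac{t_b}{N}\Big)^{\min\{1/2,\,1-1/s\}} .
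\]
\end{proposition}

\begin{remark}
The rate is $\sqrt{d/N}$ whenever $p>2$ and $\sum_kk^{2/(p-2)}\beta(k)<\infty$, which is the classical condition for the central limit theorem. It holds as soon as $N$ exceeds a constant multiple of $d$.
\end{remark}

\section{Proof Sketch of Theorem~\ref{thm:main}}

The empirical excess loss is the sum of a nonnegative curvature term and a multiplier term. The small-ball bound on the curvature term counts observations, so it survives the corruption of a small fraction of them. A coupling at the fixed lag $q_0$ is therefore enough to bound its mean.

The multiplier term is handled by Lemma~\ref{lem:sym}. To prove the lemma, we remove randomly placed gaps from a block and couple the remaining pieces with independent ones. When the coupling fails, Jensen's inequality replaces the whole block by one of its observations, chosen with probability proportional to $|\zeta|$ and weighted by the sum of $|\zeta|$ over the block. The cost of failure can then be absorbed into a rare \emph{independent} summand. Repeating this over all scales leaves a sum of independent weighted observations. The class plays no part in the construction, and the size of the weights is a question about real-valued sums.

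\section{Conclusion}

For ERM under a small-ball condition, $\beta$-mixing costs a constant factor in the sample size and lowers the number of moments of the noise according to \eqref{eq:s}. Both costs are unavoidable. When $\ell'$ is bounded, letting $p$ grow gives every $s<b+1$. We have not proved the endpoint $s=b+1$ in that case.

\appendix

\section{Proof of Lemma~\ref{lem:sym}}\label{app:sym}

\subsection{Coupling and convex order}

We use Berbee's coupling \cite{Ber79} in its usual iterated form (see \cite{DMR95}). Let $B_1,\dots,B_M$ be the restrictions of the sequence to successive intervals at distance at least $k$ from each other. On an enlarged probability space there are independent $B_1^*,\dots,B_M^*$ such that $B_1^*=B_1$, each $B_l^*$ has the law of $B_l$, and $\pro(B_l^*\ne B_l)\le\beta(k)$.

For centered random vectors, write $A\preceq B$ if $\E\phi(A)\le\E\phi(B)$ for all convex $\phi$. By subtracting a supporting affine function, it suffices to consider convex $\phi\ge0$ with $\phi(0)=0$. From now on $\phi$ denotes such a function. It satisfies
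\begin{equation}\label{eq:jensen}
\phi\Big(\sum_iw_ix_i\Big)\le\sum_iw_i\phi(x_i)\qquad\text{if } w_i\ge0\text{ and }\sum_iw_i\le1 .
\end{equation}
In particular $A\preceq tA$ for $t\ge1$. The order is preserved by independent sums, and any conditional expectation of $B$ is dominated by $B$.

\begin{lemma}\label{lem:absorb}
Let $A$ and $J$ be independent and centered, with $\pro(J\ne0)\le\lambda<1$. Then
\[
\E\phi(A)+\E\phi(J)\le\E\phi\big(A/(1-\lambda)+J\big).
\]
\end{lemma}
\begin{proof}
The event $\{J=0\}$ contributes at least $(1-\lambda)\E\phi(A/(1-\lambda))\ge\E\phi(A)$ to the right-hand side. By Jensen's inequality in $A$, the event $\{J\ne0\}$ contributes at least $\E\phi(J)$.
\end{proof}

\subsection{Construction of the multiplier}

\textbf{Step 1: reductions.} Assume $\sigma=1$. By monotone convergence we may take $\cG$ finite, and we collect its elements in a vector-valued function $g$. The multiplier that we construct will not depend on $g$. Let $(Z_i')$ be an independent copy of the whole sequence, and put $W_i=\zeta(Z_i)g(Z_i)-\zeta(Z_i')g(Z_i')$. The centered average in \eqref{eq:sym} is a conditional expectation of $N^{-1}\sum_iW_i$, and $\Phi(\|\cdot\|_\infty)$ is convex. So it suffices to prove
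\begin{equation}\label{eq:goal}
\frac1N\sum_{i\le N}W_i\preceq\frac1n\sum_{i\le n}\eps_iV_ig(\tilde Z_i).
\end{equation}

Under (c)-(i), put $q=1$. Under (c)-(ii), if $N<t_b$ then $n=1$, and $V=2|\zeta|$ works by \eqref{eq:jensen}. Otherwise put $q=\lceil t_b\rceil\le N$. Then $qn\le3N$, and each residue class modulo $q$ has at most $n$ elements in $[1,N]$. The left side of \eqref{eq:goal} is the average, over the $q$ classes, of $q/N$ times the sum over the class.

We now replace $(Z_i,Z_i')$ by $(Z_{qi},Z_{qi}')$, and let $W_i$, $\beta$ and $T$ refer to the subsampled sequence. Under (c)-(ii) the new $T$ is at most $\lceil T/q\rceil$, so Markov's inequality and $q\ge t_b$ give
\begin{equation}\label{eq:normal}
\beta(k)\le k^{-b},\qquad\int_0^1T^b\,du\le2^{b+1}.
\end{equation}
Put $S_j=W_1+\dots+W_j$. We will find a multiplier $V^0$ such that
\begin{equation}\label{eq:goal2}
S_j\preceq196\sum_{i\le n}\eps_iV^0_ig(\tilde Z_i)\qquad\text{for all }j\le n.
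\end{equation}
Then \eqref{eq:goal} holds with $V=588V^0$.

\textbf{Step 2: scales.} Under (c)-(i), fix $\iota\in(0,1/8]$ with $(1-\iota)\eta_1/\eta\ge1+2\iota$. Under (c)-(ii), put $\theta=b/(2p)$ and $\iota=\min\{1/8,\theta/(2+2b)\}$. Let $a_0$ be a power of two with $a_0^{\iota/2}\ge4(1+\E|\zeta|)$. For $k\ge1$, let $m_k$ be the largest power of two not exceeding $a_{k-1}^\iota$, and put
\[
a_k=m_ka_{k-1},\qquad d_k=a_{k-1}/m_k,\qquad e_k=2m_k\beta(d_k).
\]
Then
\begin{equation}\label{eq:scales}
a_{k-1}^{1+\iota/2}\le a_k\le a_{k-1}^{1+\iota},\qquad d_k\ge a_{k-1}^{1-\iota},\qquad a_{k-1}\ge4^k .
\end{equation}
Under (c)-(i) we have $e_k\le2m_k\exp(-ca_{k-1}^{(1-\iota)\eta_1})$. Under (c)-(ii) we have $e_k\le2a_{k-1}^{-b+\theta/2}$. We can therefore choose $a_0$, depending only on $(c,\eta_1,\eta_2)$ or on $(p,b)$, so that
\begin{equation}\label{eq:small}
\sum_{k\ge1}(1/m_k+2e_k)\le1/2 .
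\end{equation}
Let $K$ be the least $k\ge0$ with $a_k\ge n$, and put $L_k=\min\{a_k,n\}$ for $k\le K$. For $1\le k\le K$, put $M_k=\lceil L_k/a_{k-1}\rceil+1\le m_k+1$, and note that $L_k>a_{k-1}=L_{k-1}$.

\textbf{Step 3: induction over scales.} Given a measure $\Lambda_k$ of mass at most one on pairs $(v,z)$ with $v\ge0$, define a random vector $J_k$ as follows. It equals $\eps vg(z)$ with $(v,z)$ drawn from $\Lambda_k$, and it equals $0$ with the remaining probability. We construct $\Lambda_0,\dots,\Lambda_K$ so that
\begin{equation}\label{eq:marg}
\text{the $z$-marginal of $\Lambda_k$ is at most }4L_k2^{-k}\pi,
\end{equation}
and so that $S_j\preceq D_k$ for all $j\le L_k$, where
\[
D_0=2J_0,\qquad D_k=\frac{1}{(1-1/m_k)(1-2e_k)}\sum_{l\le M_k}D_{k-1}^{(l)}+2J_k .
\]
Here the $D_{k-1}^{(l)}$ are copies of $D_{k-1}$, and all summands are independent.

Let $\Lambda_0$ be the law of $(L_0|\zeta(Z)|,Z)$. For $j\le L_0$, inequality \eqref{eq:jensen} with weights $1/(2L_0)$ gives
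\[
\E\phi(S_j)\le\tfrac12\E\big[\phi(2L_0\zeta g)+\phi(-2L_0\zeta g)\big]=\E\phi(D_0).
\]

Now let $k\ge1$. Cut the positive integers into cells of length $d_k$. Remove the cells whose index lies in a uniformly random residue class modulo $m_k$, chosen independently of the data. What remains of $[1,L_k]$ consists of at most $M_k$ intervals, each of length at most $L_{k-1}$, at distance at least $d_k$ from each other. Given the residue class, apply Berbee's coupling to the pairs $(Z_i,Z_i')$ on these intervals. Let $B$ be the event that the coupling fails on some interval. The sequence of pairs has mixing coefficients at most $2\beta$, so $\pro(B)\le e_k$.

Fix $j\le L_k$. Let $\bar S_j$ be $(1-1/m_k)^{-1}$ times the sum of the $W_i$ over the remaining $i\le j$. Averaging over the residue class shows that $S_j\preceq\bar S_j$. Outside $B$, the vector $\bar S_j$ agrees with its coupled version. Since $\phi\ge0$, stationarity and the induction hypothesis give
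\begin{equation}\label{eq:split}
\E\phi(S_j)\le\E\phi\Big(\frac{1}{1-1/m_k}\sum_{l\le M_k}D_{k-1}^{(l)}\Big)+\E[\phi(\bar S_j)\one_B].
\end{equation}

To treat the last term, list $Z_1,Z_1',\dots,Z_{L_k},Z'_{L_k}$ as $z_1,\dots,z_{2L_k}$, and put
\[
\Sigma_k=\sum_i|\zeta(z_i)|,\qquad v_i=\max\{\Sigma_k,\,2^k|\zeta(z_i)|\},\qquad w_i=|\zeta(z_i)|/v_i,
\]
with $0/0=0$. Then $\sum_iw_i\le1$ and $w_i\le2^{-k}$. Define $\Lambda_k$ by
\begin{equation}\label{eq:Lambda}
\int F\,d\Lambda_k=2\,\E\Big[\one_B\sum_iw_iF(v_i,z_i)\Big].
\end{equation}
This measure does not depend on $j$ or $g$. It has mass at most $2e_k$ and satisfies \eqref{eq:marg}. The vector $J_k$ is integrable because $w_iv_i=|\zeta(z_i)|$. We can write $\bar S_j=\sum_iw_i\,c_iv_ig(z_i)$ with $|c_i|\le2$. Hence \eqref{eq:jensen} gives
\[
\E[\phi(\bar S_j)\one_B]\le\E\Big[\one_B\sum_iw_i\big(\phi(2v_ig(z_i))+\phi(-2v_ig(z_i))\big)\Big]=\E\phi(2J_k).
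\]
Together with \eqref{eq:split} and Lemma~\ref{lem:absorb}, this proves $S_j\preceq D_k$.

\textbf{Step 4: passage to an iid sum.} Expanding the recursion writes $D_K$ as a linear combination of independent vectors $J_{k,l}$, where $J_{k,l}$ is a copy of $J_k$ and $l\le\nu_k:=M_{k+1}\cdots M_K$. By \eqref{eq:small}, all coefficients lie in $[2,4]$, so $D_K\preceq4\sum_{k,l}J_{k,l}$. Also $\prod_k(1+1/m_k)\le2$, and $M_K\le3n/a_{K-1}$ when $K\ge1$. Hence $\nu_k\le6n/L_k$. Since $L_k\ge2^k$, there are at most $12n$ labels $(k,l)$.

By \eqref{eq:marg}, the measure $(48n)^{-1}\sum_k\nu_k\Lambda_k$ has $z$-marginal at most $\pi$. Add mass at $v=0$ to make this marginal equal to $\pi$, and let $(V^0,Z)$ have the resulting law. For $F\ge0$ with $F(0)=0$,
\begin{equation}\label{eq:law}
\E F(V^0)\le\sum_{k=0}^K\frac1{L_k}\int F(v)\,d\Lambda_k .
\end{equation}

The vector $\eps V^0g(Z)$ can be generated as follows. Draw each label $(k,l)$ with probability $1/(48n)$ and output a copy of $J_k$. With the remaining probability, output $0$. Make $n$ independent draws, using $J_{k,l}$ itself at the first occurrence of the label $(k,l)$ and fresh copies afterwards. The conditional expectation of the total, given all the $J_{k,l}$, is $u\sum_{k,l}J_{k,l}$, where $u=1-(1-\frac1{48n})^n\ge\frac1{49}$. Therefore $\sum_{k,l}J_{k,l}\preceq49\sum_{i\le n}\eps_iV_i^0g(\tilde Z_i)$, which proves \eqref{eq:goal2}.

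It remains to deduce \eqref{eq:V} from \eqref{eq:law}. The term $k=0$ satisfies the required bounds because $L_0\le a_0$, $s<p$ and $\eta<\eta_2$. Below, sums run over $1\le k\le K$.

\subsection{The moment bound under (c)-(ii)}

Let $y(u)=\inf\{t\ge0:\pro(|\zeta|>t)\le u\}$, so that $\int_0^1y^p\,du\le1$. The following lemma is a version of Rio's Fuk--Nagaev inequality \cite[Chapter 6]{Rio17} that does not need a variance.

\begin{lemma}\label{lem:fn}
Let $L\ge1$ be an integer and put $H_L(u)=\min\{T(u),L\}\,y(u)$. For $r>0$ and $x\ge L$,
\[
\pro\Big(\sum_{i\le L}|\zeta(Z_i)|>(r+1)x\Big)\le e\Big(\frac Lx\Big)^r+\frac Lx\int_0^1y\,\one\{H_L>x\}\,du .
\]
\end{lemma}
\begin{proof}
If $H_L>x$ everywhere, this follows from Markov's inequality. Otherwise take $u$ with $H_L(u)\le x$, and let $j=\min\{T(u),L\}$. Within each residue class modulo $j$, couple the variables $\min\{|\zeta(Z_i)|,y(u)\}$ with independent variables $U_i$. Each coupling fails with probability at most $u$. (If $j=L$, the classes are singletons and nothing is changed.) Thus
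\[
\E\big(|\zeta(Z_i)|-U_i\big)_+\le\int_0^u(y(t)-y(u))\,dt+uy(u)=\int_0^uy(t)\,dt .
\]
By Markov's inequality, $\sum_i(|\zeta(Z_i)|-U_i)>x$ has probability at most $\frac Lx\int_0^uy$.

Next, $0\le jU_i\le x$ and $\E U_i\le1$, so $\E e^{\lambda jU_i}\le\exp(je^{\lambda x}/x)$ for $\lambda\ge0$. H\"older's inequality over the $j$ classes gives $\E\exp(\lambda\sum_iU_i)\le\exp(Le^{\lambda x}/x)$. Choosing $e^{\lambda x}=x/L$ yields $\pro(\sum_iU_i>rx)\le e(L/x)^r$. Finally, $H_L$ is nonincreasing, and we let $u$ decrease to $\inf\{u:H_L(u)\le x\}$.
\end{proof}

We use the identities $s(1+2\theta)=b+1$ and $(p-s)/(s-1)=p/b$. In \eqref{eq:Lambda},
\[
\sum_iw_iv_i^s=\sum_i|\zeta(z_i)|v_i^{s-1}\le\Sigma_k^s+2^{k(s-1)}\sum_i|\zeta(z_i)|^s .
\]
By H\"older's inequality, the last term contributes at most $4\sum_k2^{k(s-1)}e_k^{1-s/p}$ to $\E(V^0)^s$. This is bounded because $e_k$ decays doubly exponentially.

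For the first term, put $x_k=a_{k-1}^{1+\theta}$ and $r=2s(1+\theta)/\theta$. Note that $x_k/L_k\ge a_{k-1}^{\theta/2}$. Apply Lemma~\ref{lem:fn} to the two sequences that make up $\Sigma_k$, and integrate the tail over $x\ge x_k$. This gives
\[
\frac{\E[\Sigma_k^s\one_B]}{L_k}\le C\Big(\frac{x_k^se_k}{L_k}+\frac{x_k^s}{L_k}\Big(\frac{L_k}{x_k}\Big)^r+\int_0^1yH_{L_k}^{s-1}\one\{H_{L_k}>x_k\}\,du\Big).
\]
The first two terms in the bracket are at most $2a_{k-1}^{-\theta/2}$ and $1/L_k$, so they are summable. Since $H_{L_k}>x_k$ implies $y>a_{k-1}^{\theta/2}$, the integrals sum to at most
\[
\int_0^1y^s\sum_k\min\{T,a_k\}^{s-1}\,\one\{y>a_{k-1}^{\theta/2}\}\,du .
\]
For fixed $u$, split the inner sum into three ranges.
\begin{itemize}[leftmargin=.25in]
\item The terms with $a_k\le T$ grow at least geometrically, so they sum to at most $CT^{s-1}$.
\item By \eqref{eq:scales}, only a bounded number of $k$ satisfy $a_{k-1}^\iota<T<a_k$. They also contribute at most $CT^{s-1}$.
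\item A term with $T\le a_{k-1}^\iota$ is at most
$a_{k-1}^{\iota(s-1)}\big(y\,a_{k-1}^{-\theta/2}\big)^{p-s}=y^{p-s}a_{k-1}^{(s-1)(\iota-1/4)}$.
These terms sum to at most $Cy^{p-s}$.
\end{itemize}
Hence $\E(V^0)^s\le C+C\int_0^1(T^{s-1}y^s+y^p)\,du$. This is bounded by \eqref{eq:normal} and H\"older's inequality with exponents $b/(s-1)$ and $p/s$.

\subsection{The tail bound under (c)-(i)}

We use the following consequence of \cite[Theorem 1 and Remarks 1--3]{MPR11}. Under (c)-(i), for $x\ge L\ge4$,
\begin{equation}\label{eq:mpr}
\pro\Big(\sum_{i\le L}\big(|\zeta(Z_i)|-\E|\zeta|\big)\ge x\Big)\le Le^{-x^\eta/C_1}+2e^{-x^2/(C_1L)}\le Ce^{-x^\eta/C}.
\end{equation}
Fix $x>0$. If $x^\eta\le a_{k-1}^{(1-\iota)\eta_1}$, then $\Lambda_k(v>x)\le2e_k\le4m_ke^{-cx^\eta}$. Otherwise,
\[
x>a_{k-1}^{1+2\iota}\ge4(1+\E|\zeta|)L_k,\qquad 2^k\le a_{k-1}^{1-\iota}<x^{\eta/\eta_1}.
\]
Since $1-\eta/\eta_1=\eta/\eta_2$, inequality \eqref{eq:mpr} then gives
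\[
\Lambda_k(v>x)\le2\pro(\Sigma_k>x)+4L_k\pro(|\zeta|>x^{\eta/\eta_2})\le Ce^{-x^\eta/C}.
\]
As $\sum_km_k/L_k\le C$, the tail bound follows from \eqref{eq:law}. This completes the proof of Lemma~\ref{lem:sym}. \qed

\section{Proofs of Section~\ref{sec:main}}

\subsection{Proof of the upper bound}

The next lemma is the small-ball argument of \cite{Men15} combined with two couplings.

\begin{lemma}\label{lem:sb}
Let $r>\omega_\mu(\tau Q/16)$. With probability at least $1-\delta_N$, every $h\in\cH$ with $\|h\|_{L_2}=r$ satisfies
\[
\#\{i\le N:|h(X_i)|\ge\tau r,\ |\xi_i|\le\rho\}\ge QN/16 .
\]
\end{lemma}
\begin{proof}
For such $h$, put $\psi_h(Z)=\min\{1,(|h(X)|/(\tau r)-1)_+\}\one\{|\xi|\le\rho\}$. Conditions (a) and (b) give $\E\psi_h\ge3Q/4$. The quantity $\E R_m(1,r)$ is nonincreasing in $m$. So for an iid sample of size $m\ge\mu$, one-sided symmetrization and contraction give
\begin{equation}\label{eq:iidsb}
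\E\inf_h\frac1m\sum_{i\le m}\psi_h(\tilde Z_i)\ge\frac{3Q}4-\frac{2}{\tau r}\E R_m(1,r)\ge\frac{5Q}8 .
\end{equation}

Let $k$ attain the minimum in $\delta_N$, and put $M=\lfloor N/(2k)\rfloor\ge N/(4k)$. Let $I$ be the union of the blocks $((2l-2)k,(2l-1)k]$ for $l\le M$, and let $F=\inf_h|I|^{-1}\sum_{i\in I}\psi_h(Z_i)$. Each residue class modulo $q_0$ has $Mk/q_0\ge\mu$ elements in $I$, and $F$ is at least the average of the infima over these classes. Coupling each class with an iid sample and using \eqref{eq:iidsb}, we get $\E F\ge5Q/8-\beta(q_0)\ge9Q/16$.

Now couple the $M$ blocks with independent blocks, and let $F^*$ be the value of $F$ on the latter. Then $\E|F-F^*|\le\beta(k)\le Q/16$, so $\E F^*\ge Q/2$. McDiarmid's inequality gives $\pro(F^*<3Q/8)\le\exp(-MQ^2/32)$. Markov's inequality gives $\pro(F^*-F>Q/8)\le8\beta(k)/Q$. Outside these two events $F\ge Q/4$, and the claim follows because $|I|\ge N/4$.
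\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $h\in\cH$, the quotient $\cL_{th}/t$ decreases to $\ell'(\xi)h(X)$ as $t\downarrow0$. By monotone convergence, $\ell'(\xi)h(X)$ is integrable and has nonnegative mean.

Let $V$ be given by Lemma~\ref{lem:sym}. Take any $r<\rho/\tau$ that exceeds the right-hand side of \eqref{eq:main}, and put
\[
\Delta=\sup_{h\in\cH_r}\Big|\frac1N\sum_{i\le N}\ell'(\xi_i)h(X_i)-\E\,\ell'(\xi)h(X)\Big| .
\]
Apply \eqref{eq:sym} with $\cG=\chi\cH_r$ and $\Phi(x)=(x/(\gamma r^2)-1)_+$. This gives $\pro(\Delta\ge2\gamma r^2)\le\E\Phi(\Delta)\le\delta$.

The function $u\mapsto\ell(\xi+u)-\ell(\xi)-\ell'(\xi)u$ is convex, nonnegative, and zero at $0$. By (b), it is at least $\kappa\tau^2r^2/2$ when $|\xi|\le\rho$ and $|u|\ge\tau r$. Suppose that $\Delta<2\gamma r^2$ and that the event of Lemma~\ref{lem:sb} holds. Then every $h\in\cH$ of norm $r$ satisfies
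\[
\frac1N\sum_{i\le N}\cL_h(Z_i)\ge\frac{\kappa\tau^2r^2}{2}\cdot\frac Q{16}-\Delta=2\gamma r^2-\Delta>0 .
\]
By convexity, the empirical excess loss is nonpositive on the segment from $0$ to $\hat f-f^*$. This segment therefore contains no point of norm $r$, so $\|\hat f-f^*\|_{L_2}<r$. Letting $r$ decrease to the right-hand side of \eqref{eq:main} finishes the proof.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The process.} The process repeats observations for random lengths of time. Put $w_0=1$ and $w_j=(\bar\beta(2^j)-\bar\beta(2^{j+1}))/2$ for $j\ge1$. Only finitely many $w_j$ are nonzero, and $\sum_{j\ge1}w_j\le1/2$. Let $t$ be the $L_b$ norm of the sequence $(2^j)$ with respect to the weights $w_j$. The function $\bar T$ associated with $\bar\beta$ lies in $(2^j,2^{j+1}]$ on a set of measure $2w_j$ for each $j\ge1$. Hence $t\ge2^{-1-1/b}\bar t_b$. By the equality case of H\"older's inequality, we can choose $y_j\ge0$ with
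\[
\sum_jw_jy_j^p=1,\qquad\sum_jw_j2^{j(s-1)}y_j^s=t^{s-1}.
\]

For $i\in\mathbb Z$ and $j\ge0$, independently declare the interval $[i,i+2^j)$ \emph{active} with probability $w_j2^{-j}$. Give each interval an independent uniform label in $\{1,\dots,d\}$ and an independent random sign. The integer $d$ is chosen below. Each time is \emph{owned} by the longest active interval containing it, with ties broken by the latest start. At that time, $X$ is the label of the owner, and $Y$ is its sign times $y_j$, where $2^j$ is its length.

This sequence is stationary, bounded and finitely dependent. The variable $X$ is uniform, $Y$ is symmetric and independent of $X$, and $\E|Y|^p\le1$. The past up to time $0$ and the future from time $k$ share only the intervals that contain both times. One of these is active with probability at most $\sum_{j:2^j>k}w_j\le\bar\beta(k)/2$. Resampling them produces a copy of the future that is independent of the past and differs from the true future with probability at most $\bar\beta(k)$. Thus $\beta\le\bar\beta$.

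\textbf{The class.} Let $s^*=s/(s-1)$ and
\[
\cF=\{x\mapsto\theta+u_x:\ 0\le\theta\le1,\ u\in\R^d,\ \|u\|_{\ell_{s^*}}\le\lambda\theta\}.
\]
This class is convex and compact, and $f^*=0$. We have $\|u\|_{L_2(\pi)}\le\lambda\theta d^{-1/\max\{2,s^*\}}$. Choose $d\ge N^{s+2}$ so large that this is at most $\theta/4$. Then $f=\theta+u$ satisfies $\frac34\theta\le\|f\|_{L_2}\le\frac54\theta$. By Chebyshev's inequality, $\pro(|f|\ge\theta/2)\ge3/4$. This is the small-ball condition with $\tau=1/5$ and $Q=3/4$.

\textbf{Part 1.} Let $(\mathbf e_x)$ be the standard basis of $\R^d$. By duality,
\[
mR_m(V,r)\le\frac{4r}3\Big(\Big|\sum_i\eps_iV_i\Big|+\lambda\Big\|\sum_i\eps_iV_i\mathbf e_{\tilde X_i}\Big\|_{\ell_s}\Big).
\]
The first term in the bracket has mean at most $m^{1/\min\{s,2\}}\|V\|_{L_s}\le\lambda m^{1/s}\|V\|_{L_s}$. For the second, let $K_i$ be the number of sample points with label $\tilde X_i$. The $s$-th power of the $\ell_s$ norm is at most $\sum_iK_i^{s-1}|V_i|^s$, and $\E[K_i^{s-1}\mid V_i,\tilde X_i]\le1+m^s/d\le2$. Therefore
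\[
\E R_m(V,r)\le4r\lambda m^{1/s-1}\|V\|_{L_s}.
\]
This gives the bound on $\alpha_m$. With $V=1$ it also gives $\omega_\mu(\tau Q/16)=0$ for large $N$, because $\mu$ is at least a fixed multiple of $N$ and $\lambda N^{1/s-1}\to0$.

\textbf{Part 2.} Let $\Xi=\sum_{i\le N}Y_i\mathbf e_{X_i}$. With probability at least $1-N^2/d\to1$, distinct owners of times in $[1,N]$ have distinct labels. On this event the coordinates of $\Xi$ are bounded uniformly in $N$.

Let $O_j$ be the number of times owned by an interval of length $2^j$, given that it is active. It owns each of its times with probability at least $1/2$, so $\E O_j\ge2^{j-1}$. By the law of large numbers for finitely dependent sequences, in probability,
\[
\frac1N\|\Xi\|_{\ell_s}^s\to\Gamma^s:=\sum_jw_j2^{-j}y_j^s\,\E O_j^s\ge2^{-s}t^{s-1}.
\]
Since $(1+1/b)(1-1/s)<1$, we have $\Gamma\ge\frac14\bar t_b^{\,1-1/s}$.

Put $D=\lambda\|\Xi\|_{\ell_s}$. Below, $o(\cdot)$ is meant in probability. The choice of $\vartheta$ gives $D=o(N)$ and $\sum_iY_i=o(D)$. ERM maximizes $G(f)=\sum_i(2Y_if(X_i)-f(X_i)^2)$, and every $f=\theta+u\in\cF$ satisfies $G(f)\le2\theta D(1+o(1))$. On the other hand, take
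\[
\theta=D/N,\qquad u_x=\lambda\theta\,\mathrm{sgn}(\Xi_x)\,|\Xi_x|^{s-1}/\|\Xi\|_{\ell_s}^{s-1}.
\]
Then $\max_x|u_x|=o(\theta)$ and $\langle u,\Xi\rangle=\theta D$, so $G(\theta+u)=(1-o(1))D^2/N$. It follows that $\hat f=\hat\theta+\hat u$ has $\hat\theta\ge(\frac12-o(1))D/N$. Hence
\[
\|\hat f\|_{L_2}\ge\tfrac34\hat\theta\ge\big(\tfrac3{32}-o(1)\big)\lambda(N/\bar t_b)^{1/s-1}.\qedhere
\]
\end{proof}

\section{Proofs of Section~\ref{sec:ex}}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:sg}]
We use Talagrand's comparison theorem \cite[Sections 8.5--8.6]{Ver18}. Suppose that a centered process on $\cH_r$ vanishes at $0$ and has increments of $\psi_2$ norm at most $B\|h-h'\|_{L_2}$. Then its absolute supremum has mean at most $CBw(r)$, and exceeds $CB(w(r)+ru)$ with probability at most $2e^{-u^2}$. The first hypothesis therefore gives $\omega_\mu(\tau Q/16)\le r$.

Bounds of the kind needed for $\alpha_n$ are due to Mendelson \cite{Men16}; we include a short argument. Let $J$ be the least integer $j\ge0$ with $V\le\sigma2^j$. Put $p_j=\pro(J=j)$ and $U=2^J\sqrt{\log_2(2/p_J)}$. By Jensen's inequality, conditioning on an event of probability $p_j$ multiplies $\psi_2$ norms by at most $\sqrt{\log_2(2/p_j)}$. So, given the $J_i$, the process $\sum_i\eps_iV_ih(\tilde X_i)$ satisfies the increment condition with $B=CA\sigma S$, where $S^2=\sum_{i\le n}U_i^2$. Hence
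\[
nR_n(V,r)\le CA\sigma S\,(w(r)+r\Gamma),
\]
where $\Gamma\ge0$ has conditional tail at most $2e^{-u^2}$.

For integers $k\ge1$ we have $\pro(p_J<2^{-k})\le(k+1)2^{-k}+\pro(J>k)\le Ck2^{-k}$. Thus $\log(2/p_J)$ has an exponential tail. Under (c)-(i) this gives $\pro(U^2>x)\le C\exp(-x^{\eta/(2+\eta)}/C)$, and under (c)-(ii) it gives $\|U\|_{L_{s'}}\le C$. Put $S_0^2=n(1+\E U^2)$. By the classical tail bounds for iid sums \cite{Nag79}, for $x\ge n$ the probability $\pro(S^2-\E S^2>x)$ is at most $C\exp(-x^{\eta/(2+\eta)}/C)$ in the first case and $Cnx^{-s'/2}$ in the second. Integrating gives $\E(S/S_0-1)_+\le\delta'/2$.

Let $u_0=\sqrt{\log(2/\delta)}\ge1$ and $\Theta=1+(\Gamma-u_0)_+$. The conditional mean of $\Theta$ is at most $1+\delta$. The second hypothesis gives $R_n(V,r)/(\gamma r^2)\le\Theta S/S_0$. Moreover,
\[
\E(\Theta S/S_0-1)_+\le\E(\Theta-1)+\E\big[\Theta\,(S/S_0-1)_+\big]\le\delta+\delta'.
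\]
So $\alpha_n(V,\gamma,\delta+\delta')\le r$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
By isotropy, $\E R_\mu(1,r)\le r\sqrt{d/\mu}$, so $\omega_\mu(\tau Q/16)=0$. Here $\chi=2/\max\{1,|X|/\sqrt d\}$, so $|\chi X|\le2\sqrt d$. The Khintchine--Kahane inequality and \eqref{eq:V} give
\[
\|R_n(V\chi,r)\|_{L_s}\le\frac{Cr\sqrt d}{n}\Big\|\Big(\sum_{i\le n}V_i^2\Big)^{1/2}\Big\|_{L_s}\le Cr\sigma\sqrt d\,n^{-\min\{1/2,\,1-1/s\}}.
\]
Since $(x-1)_+\le x^s$ for $x\ge0$, we obtain $\alpha_n(V\chi,\gamma,\delta)\le C\gamma^{-1}\delta^{-1/s}\sigma\sqrt d\,n^{-\min\{1/2,\,1-1/s\}}$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
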